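\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage[english]{babel}
\newtheorem{theorem}{Theorem}

\title{Particle Kinematics Determines the Geometry in Ho\v{r}ava-Lifshitz Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle
\begin{abstract}
We study how much of the geometry is encoded in the deformed kinematics of point particles in Ho\v{r}ava gravity, to all orders in the couplings and without assuming any symmetry. An arbitrarily small open family of unparametrized worldlines of one kind of particle determines the metric, the preferred foliation and the dispersion relation, up to constant rescalings. This requires only a nonlinear dispersion polynomial without repeated roots and a foliation whose normal is not parallel. Moreover, under a convexity condition on the leaves, high energy scattering observed from outside determines a time-dependent background that is known at early times, even behind a horizon. For $z=3$ this holds for every massive particle. Both statements are false in General Relativity. Flat and spherically symmetric examples show the role of the assumptions.
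\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Ho\v{r}ava gravity \cite{Horava} improves the ultraviolet behavior of General Relativity by letting time scale as the $z$-th power of length, with $z=3$ in three space dimensions. The price is a preferred foliation of space-time. A \emph{background} is then a smooth metric $g_{\alpha\beta}$ together with the future unit normal $n^{\alpha}$ of the leaves. We write $h_{\alpha\beta}=g_{\alpha\beta}+n_{\alpha}n_{\beta}$ and, in adapted coordinates,
\[
ds^{2}=-N^{2}dt^{2}+h_{ij}(dx^{i}+N^{i}dt)(dx^{j}+N^{j}dt).
\]

Capasso and Polychronakos \cite{CP} obtained the motion of particles on such a background as the optical limit of a scalar field with higher spatial derivatives. They derived the deformed geodesic equation to first order in the new couplings, studied flat and static spherical space-times, and proposed the deviations from geodesic motion as a test of the theory. Related Hamiltonian and Finsler descriptions were given in \cite{Sindoni,Rama,KK,Mosaffa}. The dependence of free fall on the mass was characterized, for general dispersion relations, in \cite{HPW}. Here we will show that the deviations determine the whole background, in two different senses.

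The first sense is local. In General Relativity free fall does not fix the metric: Minkowski and de Sitter space have locally the same unparametrized geodesics. One has to add light rays, as in the theorem of Weyl and in its development by Ehlers, Pirani and Schild \cite{Weyl,EPS}. In Finsler geometry the question of which metrics share their geodesics was treated for particular families, such as Randers and Kropina metrics \cite{Matveev,TSP}. The positive definite $(\alpha,\beta)$-metrics whose geodesics are those of an affine connection were characterized in \cite{LSS}. In Theorem~\ref{th:local} the metric, the foliation and all the couplings are unknown at once, and all are recovered from one kind of particle.

The second sense is global, and uses only particles that enter and leave a region. Lorentzian scattering rigidity is known for classes of stationary metrics \cite{Stefanov,MT} and of analytic metrics \cite{YZ}. For general homogeneous Hamiltonians the data fix the system only up to a canonical transformation \cite{ES}. The use of high energies to reduce classical scattering to ray transforms appears, in flat space, in \cite{Novikov,Jollivet}, and metrics in the time-dependent Schr\"odinger equation are recovered from scattering in \cite{Jia}. Theorem~\ref{th:scatt} determines a smooth time-dependent background up to diffeomorphisms, with no symmetry, smallness or field equation assumed. Its proof relies on the Riemannian results of Stefanov, Uhlmann and Vasy \cite{UV,SUVt,SUV}. The main additional difficulty is the gradient part of the shift, which the leading ray transform does not see.

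In section~\ref{sec:optical} we will write the deformed geodesic equation in closed form. The two theorems are proved in sections~\ref{sec:fall} and~\ref{sec:scatt}. We will then discuss the Minkowski case in section~\ref{sec:flat} and spherically symmetric space-times in section~\ref{sec:spherical}.

\section{The Optical Limit}\label{sec:optical}

The ray Hamiltonian of \cite{CP} is, up to normalization,
\begin{equation}\label{ham}
\mathcal{H}=\tfrac12\left[P(s)-\omega^{2}\right],\qquad
\omega=-n^{\alpha}p_{\alpha},\qquad s=h^{\alpha\beta}p_{\alpha}p_{\beta},
\end{equation}
where
\[
P(s)=m^{2}+(1+\lambda_{1})s+\lambda_{2}s^{2}+\dots+\lambda_{z}s^{z}
\]
and $\lambda_{n}$ is the constant called $\tilde\lambda_{2,n}$ there. We take (\ref{ham}) as the definition of a particle on any background. A \emph{worldline} is the unparametrized projection to space-time of a solution of Hamilton's equations with $\mathcal{H}=0$ and $\omega>0$.

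\subsection{The Exact Geodesic Equation}

Write $p=\omega n+k$ with $k$ tangent to the leaves, and
\[
\nabla_{\alpha}n_{\beta}=K_{\alpha\beta}-n_{\alpha}a_{\beta},
\]
where $K$ is the extrinsic curvature and $a$ the acceleration of the foliation. Hamilton's equations are
\[
\dot x=\omega n+P'k,\qquad
\dot x^{\beta}\nabla_{\beta}p_{\alpha}=(P'-1)\,\omega\,k^{\beta}\nabla_{\alpha}n_{\beta}.
\]
Let $u=\dot x/\omega=n+w$, so that $w=P'k/\sqrt{P}$ is the velocity in the preferred frame. Since $\nabla_{u}n=a+Kw$, the spatial part of the second equation gives
\[
(\nabla_{u}k)^{\perp}=-\omega a-Kk,\qquad
\nabla_{u}s=-2\omega\,a\cdot k-2K(k,k).
\]
Introduce the rational functions of $s$
\begin{equation}\label{functions}
A=P',\qquad Q=\frac{2PP''}{P'^{2}},\qquad C=\frac{Q-1}{A},\qquad R=\frac{sP'^{2}}{P}.
\end{equation}
The last one is the squared speed, $w\cdot w=R(s)$. Differentiating $w$ we find, for $P'\neq0$,
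\[
(\nabla_{u}w)^{\perp}=-Aa-Kw-\left[(Q-1)\,a\cdot w+C\,K(w,w)\right]w.
\]
The normal part of $\nabla_{u}w$ is $[a\cdot w+K(w,w)]\,n$. We add $\nabla_{u}n$ and drop multiples of $u$, which only affect the parametrization, so that $n$ may be replaced by $-w$. The result is
\begin{equation}\label{geo}
\nabla_{u}u\equiv F:=-(A-1)\,a-\left[Q\,a\cdot w+(1+C)\,K(w,w)\right]w\pmod u.
\end{equation}
This rewriting of Hamilton's equations involves no approximation. For $P=m^{2}+s$ we have $A=1$, $Q=0$, $C=-1$, and $F$ vanishes.

We will also need $Y=sR'/R$ and the following identities, which are immediate from (\ref{functions}):
\begin{equation}\label{ident}
Y=1+RC,\qquad AY=A+(Q-1)R,\qquad sA'=\tfrac12QR,\qquad P=\frac{sA^{2}}{R}.
\end{equation}

\section{Free Fall}\label{sec:fall}

Here we will compare two backgrounds, each with its own particle. Hats denote the second system.

\begin{theorem}\label{th:local}
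Let $P$ and $\hat P$ have degree at least two and no repeated complex roots. Let $O$ be a connected open region with $\nabla n\neq0$ on a dense subset. Suppose that at each point of $O$ there is an open set of directions, each tangent to a future-directed worldline common to $(g,n,P)$ and $(\hat g,\hat n,\hat P)$. Then there are positive constants $\mu,\Omega,b$ such that, on $O$,
\begin{equation}\label{rescale}
\hat n_{\alpha}=\mu n_{\alpha},\qquad
\hat h_{\alpha\beta}=\Omega^{2}h_{\alpha\beta},\qquad
\mu^{2}\hat P(b^{2}s/\Omega^{2})=b^{2}P(s).
\end{equation}
Conversely, (\ref{rescale}) implies that all worldlines are common.
\end{theorem}

The constants are the units of time, length and momentum, and the converse follows from $\hat{\mathcal H}(x,bp)=(b/\mu)^{2}\mathcal H(x,p)$. The particles may be massive or massless. The idea of the proof is that $F$ is a multivalued algebraic function of the velocity, whose branch points cannot be altered by a change of connection.

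\subsection{Branch Points}

Put $\rho=w\cdot w$. Through $R(s)=\rho$ the quantities $A,Q,C$ become algebraic functions of $\rho$. Their branches are continuations of one another, because the $s$-sphere is connected. Let $Z\subset\mathbb{C}$ be the finite set of critical values of $R$. It contains $0$, since $R$ has a multiple zero at each root of $P'$. Hence all branches of $s,A,Q,C$ are holomorphic on $\mathbb{C}\setminus Z$.

We claim that \emph{each of $A$ and $C$ has at least two branch points in the finite $\rho$-plane}. An algebraic function with at most one finite branch point $\rho_{0}$ is a rational function of a root of $\rho-\rho_{0}$. All its branches then have the same limit as $\rho\to\infty$. Now $R$ has a pole at $s=\infty$, and another at any nonzero root $s_{0}$ of $P$. Such a root exists and is simple, and
\[
A(\infty)=\infty\neq A(s_{0}),\qquad
C(\infty)=0\neq-\frac{1}{P'(s_{0})}=C(s_{0}).
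\]
This proves the claim.

Fix a point where $\nabla n\neq0$, and complexify the tangent space. Write a general vector as $u=\nu(n+w)$, with $\nu=-n\cdot u$, and set $F(u)=\nu^{2}F(n+w)$. The bivector $u\wedge F(u)$ is a multivalued function of $u$. It is holomorphic outside the plane $\nu=0$ and the quadrics
\begin{equation}\label{quadric}
h(u,u)-\rho\,\nu^{2}=0,\qquad\rho\in Z.
\end{equation}
These have rank at least three, so they are irreducible.

Let $\rho_{1}\neq\rho_{2}$ be finite branch points of $A$ if $a\neq0$, and of $C$ if $a=0$. Take a point of the quadric (\ref{quadric}) with $\rho=\rho_{i}$, $\nu\neq0$ and $w\neq0$. Every branch of $s$ can be reached near this point, because paths in $\mathbb{C}\setminus Z$ lift to the $w$-space and the complex spheres $w\cdot w=\rho$ are connected. A small loop around the quadric projects to a small loop around $\rho_{i}$. It changes $F(n+w)$ by
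\[
-\delta A\,a-\left[\delta Q\,a\cdot w+\delta C\,K(w,w)\right]w.
\]
If $a\neq0$, there is a branch with $\delta A\not\equiv0$, and this vector is nonzero for generic $w$ not parallel to $a$. If $a=0$, then $K\neq0$ and there is a branch with $\delta C\not\equiv0$, with the same conclusion. A nonzero spatial vector is not proportional to $u$. Therefore \emph{$u\wedge F(u)$ is branched along the two quadrics $\rho=\rho_{1},\rho_{2}$}.

For the geodesics of an affine connection $u\wedge F(u)$ would be a polynomial. Thus, wherever $\nabla n\neq0$, no connection reproduces the worldlines on an open set of directions.

\subsection{The Foliation}

A given direction corresponds to finitely many momenta in each system. After shrinking the open set of directions we may therefore assume that the common worldlines come from fixed analytic branches $s,\hat s>0$. On this set (\ref{geo}) gives
\begin{equation}\label{compare}
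u\wedge\left[\hat F(u)-F(u)\right]=u\wedge\left[\hat\Gamma(u,u)-\Gamma(u,u)\right],
\end{equation}
where $\Gamma,\hat\Gamma$ are the Christoffel symbols. The right side is a polynomial, and the identity persists under analytic continuation. Hence $u\wedge\hat F(u)$ is also branched along the two quadrics found above. Being irreducible, they must occur among the hatted quadrics (\ref{quadric}).

Two distinct members span a pencil, so
\[
\mathrm{span}\{h,\nu^{2}\}=\mathrm{span}\{\hat h,\hat\nu^{2}\}
\]
as spaces of quadratic forms in $u$. Up to scale, $\nu^{2}$ is the only form of rank one on the left and $h$ is the only form of rank three. It follows that
\[
\hat n_{\alpha}=\mu n_{\alpha},\qquad\hat h_{\alpha\beta}=\Omega^{2}h_{\alpha\beta},
\]
with smooth positive functions $\mu,\Omega$ on the open set where $\nabla n\neq0$. In particular the two foliations coincide.

One of the $\rho_{i}$ is nonzero, and $(\Omega/\mu)^{2}\rho_{i}$ lies in $\hat Z$. Thus $\Omega/\mu$ takes finitely many values, and is locally constant. Multiplying $\hat N$ by a constant and dividing $\hat P$ by its square does not change the worldlines. We may therefore assume locally that $\mu=\Omega$, that is, $\hat g=\Omega^{2}g$.

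\subsection{The Scale and the Dispersion Relation}

Let $\alpha$ be the spatial gradient of $\ln\Omega$, and $\theta=n^{\beta}\partial_{\beta}\ln\Omega$. For conformal metrics
\[
\hat a_{\beta}=a_{\beta}+\alpha_{\beta},\qquad
\hat K_{\beta\gamma}=\Omega(K_{\beta\gamma}+\theta h_{\beta\gamma}),\qquad
\hat R(\hat s)=R(s)=\rho.
\]
For $u=n+w$, with all products taken in the metric $g$, we then have
\[
\hat F(u)=-(\hat A-1)(a+\alpha)-\left[\hat Q\,(a+\alpha)\cdot w+(1+\hat C)\left(K(w,w)+\theta\rho\right)\right]w,
\]
\[
\hat\Gamma(u,u)-\Gamma(u,u)\equiv(1-\rho)(\alpha+\theta w)\pmod u.
\]
Put $w=\sqrt\rho\,e$ with $e$ a unit vector. Using $Y=1+\rho C$, equation (\ref{compare}) becomes
\[
Aa+\rho\alpha-\hat A(a+\alpha)
+\left\{\left[Qa-\hat Q(a+\alpha)\right]\cdot w+(Y-\hat Y)K(e,e)-\theta\hat Y\right\}w=0.
\]
At fixed $\rho$ this holds on an open part of the sphere of directions $e$, and hence on all of it. The terms outside the braces do not depend on $e$ and are parallel to every $e$, so they vanish. Separating the odd and even terms in the braces we obtain
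\begin{align}
\hat A\,(a+\alpha)&=Aa+\rho\,\alpha,\label{e1}\\
\hat Q\,(a+\alpha)&=Qa,\label{e2}\\
\hat Y\left[K(e,e)+\theta\right]&=Y\,K(e,e),\label{e3}
\end{align}
for $\rho$ in an interval. None of $Q,\hat Q,Y,\hat Y$ vanishes identically. We will show that, at the chosen point,
\begin{equation}\label{goal}
\alpha=0,\qquad\theta=0,\qquad\hat P(cs)=cP(s)\quad\textrm{for some }c>0.
\end{equation}

Suppose first that $a\neq0$. By (\ref{e2}) we have $a+\alpha=\kappa a$ for a number $\kappa\neq0$, and then
\[
\kappa\hat Q=Q,\qquad\kappa\hat A=A+(\kappa-1)\rho,\qquad\kappa\hat A\hat Y=AY,
\]
where the last relation follows from (\ref{ident}). The same identities give $dA/d\rho=Q/(2Y)$, and likewise with hats. We can therefore compute $\kappa\,d\hat A/d\rho$ in two ways:
\[
\frac{Q}{2Y}+\kappa-1=\frac{Q\,[A+(\kappa-1)\rho]}{2AY}.
\]
This says that
\[
(\kappa-1)\left(1-\frac{\rho}{A}\frac{dA}{d\rho}\right)=0.
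\]
If $\kappa\neq1$, then $\rho/A=sP'/P$ is constant and $P$ is a monomial, which has a repeated root. Hence $\kappa=1$, so that $\alpha=0$, $\hat A=A$ and $\hat Y=Y$. Now (\ref{e3}) gives $\theta=0$. From $d\ln s=d\rho/(\rho Y)$ we get $\hat s=cs$, and $P=sA^{2}/\rho$ completes (\ref{goal}).

Suppose now that $a=0$. Then $\alpha=0$ by (\ref{e2}). Choose $e$ with $K(e,e)\neq0$ and put $\kappa=1+\theta/K(e,e)$. Equation (\ref{e3}) reads $Y=\kappa\hat Y$, so $\kappa\neq0$ and $\hat s=cs^{\kappa}$. By analytic continuation
\begin{equation}\label{RR}
\hat R(cs^{\kappa})=R(s)\qquad\textrm{for all }s>0.
\end{equation}
The functions $R,\hat R$ are finite at the origin and grow as $s^{z-1},\hat s^{\hat z-1}$. Therefore $\kappa=(z-1)/(\hat z-1)$. Moreover $R(0)=0$ exactly when $P(0)\neq0$. We can thus write $P=s^{\sigma}P_{1}$ and $\hat P=\hat s^{\sigma}\hat P_{1}$, with the same $\sigma\in\{0,1\}$ and with $P_{1}(0),\hat P_{1}(0)\neq0$.

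Substitute $s=\xi^{\hat z-1}$ and $\hat s=c\,\xi^{z-1}$. As polynomials in $\xi$, both $P_{1}$ and $\hat P_{1}$ have simple roots, and these are the finite poles of the rational function (\ref{RR}). Hence $\hat P_{1}(\hat s)=c_{1}P_{1}(s)$ for a constant $c_{1}$. In terms of the nonconstant function $X=sP_{1}'/P_{1}$, equation (\ref{RR}) becomes
\[
c_{1}\,\hat s^{\,\sigma-1}(\sigma+X/\kappa)^{2}=s^{\sigma-1}(\sigma+X)^{2}.
\]
For $\sigma=0$ this forces $\kappa=1$ and $c_{1}=c$. For $\sigma=1$ it forces $\kappa=1$ and $c_{1}=1$. In both cases (\ref{goal}) follows.

We have shown that $d\mu=d\Omega=0$ wherever $\nabla n\neq0$. By continuity $\mu$ and $\Omega$ extend to constants on $O$. Undoing the normalization of $\hat N$ gives (\ref{rescale}) with $b=\Omega\sqrt c$, and Theorem~\ref{th:local} is proved.

In particular, two massive particles as in the theorem fall alike on the same background if and only if they have the same numbers $\lambda_{n}m^{2(n-1)}$. This agrees with the scaling criterion of \cite{HPW}.

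\section{Scattering}\label{sec:scatt}

Consider now a region $I\times\Sigma$, where $I$ is an open interval of the preferred time and $\Sigma$ is a compact connected $3$-manifold with boundary. With $t$ as parameter the motion is generated by
\[
H=N\sqrt{P(h^{ij}p_{i}p_{j})}-N^{i}p_{i}.
\]
The \emph{scattering map} sends the time, position and momentum of a particle entering $\Sigma$ to their values at its exit. We assume $\lambda_{z}>0$ and one of the conditions
\begin{equation}\label{species}
\begin{array}{ll}
z=2, & P\textrm{ is not a perfect square;}\\
z=3, & m\neq0\textrm{ or }\lambda_{2}\neq0;\\
z\geq4, & \lambda_{z-1}\neq0.
\end{array}
\end{equation}
Each leaf carries the metric
\[
\gamma_{t}=N^{-2/z}h.
\]
We call the background \emph{convex} if, for each $t$, the boundary is strictly convex for $\gamma_{t}$ and is a level set of a smooth function on $\Sigma$ with positive definite Hessian. All geodesics of $\gamma_{t}$ then leave $\Sigma$. Note that the shift does not enter this condition.

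\begin{theorem}\label{th:scatt}
Let two backgrounds on $I\times\Sigma$ coincide near $I\times\partial\Sigma$, and let the first be convex. Suppose that a particle satisfying (\ref{species}) has the same scattering map in both, for all momenta above some value. Then, after a diffeomorphism $(t,x)\mapsto(t,\psi_{t}(x))$ equal to the identity near the boundary,
\[
\hat N=N,\qquad\hat h_{ij}=h_{ij},\qquad\hat N^{i}=N^{i}+\gamma^{ij}\partial_{j}f,
\]
with $f$ vanishing near the boundary. If the backgrounds also coincide during some interval of time, however short, then $f=0$ on all of $I\times\Sigma$.
\end{theorem}

We will use two known facts about a metric $\gamma$ that is convex in this sense, in dimension at least three.
\begin{itemize}
\item[(L)] Suppose that another metric with strictly convex boundary has the same exit points, exit directions and lengths of geodesics. Then it is isometric to $\gamma$ by a map fixing the boundary pointwise \cite[section 8]{SUV}.
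\item[(X)] Suppose that a smooth symmetric tensor $T$ of rank $0$, $1$ or $2$, vanishing near the boundary, integrates to zero along all maximal geodesics. Then $T=0$ in rank $0$ \cite{UV}. Otherwise $T$ is the symmetrized derivative $d^{s}v$ of a tensor $v$ vanishing on the boundary \cite{SUVt}.\footnote{In \cite{SUVt} this is obtained away from the minimum point of the convex function. It extends across that point as follows. The integral of $T$ along the geodesic arriving at $x$ with unit velocity $e$ is smooth in $(x,e)$. It equals $v$ evaluated on $e$ for the dense set of geodesics that miss the minimum. By continuity it is everywhere homogeneous polynomial in $e$ of the same degree, and so defines a smooth $v$ on $\Sigma$.}
\end{itemize}

\subsection{The High Energy Limit}

After a constant rescaling of the lapse we can write, for large $s$,
\[
\sqrt{P(s)}=\sum_{j\geq0}b_{j}s^{z/2-j},\qquad b_{0}=\frac1z.
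\]
Fix $t_{0}\in I$ and put
\[
p=q/\epsilon,\qquad t=t_{0}+\eta\tau,\qquad\eta=\epsilon^{z-1}.
\]
The motion in $(x,q,\tau)$ is generated by
\begin{equation}\label{Heps}
H_{\epsilon}=E-\eta N^{i}q_{i},\qquad
E=\sum_{j\geq0}b_{j}\epsilon^{2j}N^{2j/z}|q|^{z-2j},
\end{equation}
where the fields are evaluated at time $t$ and norms refer to $\gamma_{t}$. This is smooth in $\epsilon$ for $q$ in a compact set away from zero. At $\epsilon=0$ it reduces to $E_{0}=|q|^{z}/z$, whose flow $\Phi_{\tau}$ is the geodesic flow of $\gamma_{t_{0}}$ with speed $|q|^{z-1}$.

These geodesics meet the boundary transversally. Hence the exit point, exit momentum and transit time in $\tau$ converge, as $\epsilon\to0$, to those of the geodesic. The hatted ray has the same exit data, and converges on the same bounded interval of $\tau$ to a geodesic of $\hat\gamma_{t_{0}}$. That geodesic cannot touch the strictly convex boundary earlier. So (L) applies for every $t_{0}$, and $\gamma_{t}=\psi_{t}^{*}\hat\gamma_{t}$.

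To find $\psi_{t}(x)$, follow a $\gamma_{t}$-geodesic from $x$ to the boundary and return along the $\hat\gamma_{t}$-geodesic for the same length. This shows that $\psi_{t}$ is smooth in $t$. It is the identity near the boundary, and on any leaf where the two backgrounds coincide. We pull back the second background by $\psi_{t}$, and from now on $\hat\gamma=\gamma$.

The higher orders are handled with two standard rules of Hamiltonian perturbation theory; compare \cite{ES} for the first. They apply to Hamiltonians that reduce to $E_{0}$ at $\epsilon=0$, agree near the boundary and have the same scattering map.

\medskip\noindent
\emph{First rule. If $\hat H_{\epsilon}-H_{\epsilon}=\epsilon^{j}G+O(\epsilon^{j+1})$, then the parts of $G$ even and odd in $q$ separately integrate to zero along all maximal geodesics of $\gamma_{t_{0}}$.}

Indeed, continue both Hamiltonians in the same way slightly beyond $\partial\Sigma$. Follow a ray from just before its entry, at $\tau=0$, to just after its exit, at $\tau=\tau_{1}$. The two evolution maps coincide. By variation of constants, their difference at order $\epsilon^{j}$ is the image under $d\Phi_{\tau_{1}}$ of the Hamiltonian vector field of $\int_{0}^{\tau_{1}}G\circ\Phi_{\tau}\,d\tau$. This integral is therefore locally constant on the set of incoming rays. It vanishes for nearly tangent rays, which stay where $G=0$, and hence for all rays. Reversing the geodesic separates the two parities.

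\medskip\noindent
\emph{Second rule. Let $G$ have definite parity, vanish near the boundary and integrate to zero along all maximal geodesics, for each $t$. Then $\{\chi,E_{0}\}=-G$ for a smooth $\chi$ of the opposite parity, which vanishes near the boundary.}

Indeed, take $\chi$ to be minus the integral of $G$ over the past half of the geodesic. It also equals the integral over the future half, which gives the parity. For a point close to the convex boundary one of the two halves stays close to it, so $\chi=0$ there.

\medskip
Any $\chi$ vanishing near the boundary generates a change of variables that preserves the scattering map. Its flow for a time $-\epsilon^{j}$, at frozen $t$, replaces $\hat H_{\epsilon}$ by
\begin{equation}\label{Lie}
\hat H_{\epsilon}+\epsilon^{j}\{\chi,\hat H_{\epsilon}\}
+\tfrac12\epsilon^{2j}\{\chi,\{\chi,\hat H_{\epsilon}\}\}
+\epsilon^{j}\eta\,\partial_{t}\chi+\dots
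\end{equation}
The omitted terms are further brackets with $\epsilon^{j}\chi$, and $\{x^{i},q_{k}\}=\delta^{i}_{k}$. In particular the second rule allows us to remove a leading term $\epsilon^{j}G$. Note that the bracket of two functions of equal parity is odd, and that of two functions of opposite parity is even.

\subsection{The Lapse}

From (\ref{Heps}) we have
\[
\hat H_{\epsilon}-H_{\epsilon}=\sum_{j\geq1}b_{j}\epsilon^{2j}\left(\hat N^{2j/z}-N^{2j/z}\right)|q|^{z-2j}-\eta\,(\hat N^{i}-N^{i})q_{i}.
\]
Suppose $z\geq3$ and $\lambda_{z-1}\neq0$, so that $b_{1}\neq0$. The even part of the term of order $\epsilon^{2}$ is the term $j=1$. The first rule and (X) give $\hat N=N$.

The shift term is now the leading one. It is also the leading one in the two remaining cases of (\ref{species}), namely $z=2$, and $z=3$ with $b_{1}=0$. Thus in all cases the first rule and (X) give
\[
\hat N^{i}-N^{i}=\gamma^{ij}\partial_{j}f.
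\]
Here $f$ is the line integral, starting from the boundary, of a smooth one-form that vanishes near it. So $f$ is smooth in $(t,x)$ and vanishes near the boundary. We define
\[
B^{i}=\tfrac12(N^{i}+\hat N^{i}),\qquad
Df=\partial_{t}f-B^{i}\partial_{i}f,\qquad
\chi_{0}=f\,|q|^{2-z}.
\]
Since $\{\chi_{0},E_{0}\}=\gamma^{ij}\partial_{i}f\,q_{j}$, the transformation (\ref{Lie}) generated by $\eta\chi_{0}$ removes the shift term. We use it first to find the lapse in the two remaining cases.

For $z=2$ the transformation is $q\to q+\epsilon\,df$, and the difference of the Hamiltonians becomes
\[
\epsilon^{2}\left[Df+b_{1}(\hat N-N)\right]+\epsilon^{4}b_{2}(\hat N^{2}-N^{2})|q|^{-2}+O(\epsilon^{5}).
\]
By the first rule and (X) the first bracket vanishes identically. The same then applies to the second term. Now $b_{2}\neq0$ precisely when $P$ is not a square. Hence $\hat N=N$ and $Df=0$.

For $z=3$ and $\lambda_{2}=0$ we have $\eta=\epsilon^{2}$ and $b_{1}=0$, while $b_{3}\neq0$ because $m\neq0$. Call a term of order $\eta^{l}$ regular if its parity is $(-1)^{l}$. Through order $\eta^{3}$ all terms of (\ref{Heps}) are regular except the one containing $b_{3}$. A generator of order $\eta^{l}$ and parity $(-1)^{l-1}$ takes regular terms to regular terms, and its own contribution through $\eta\,\partial_{t}$ is regular. The generator $\eta\chi_{0}$ is of this kind, and leaves an even difference of order $\eta^{2}$. By the two rules we remove that with an odd generator of order $\eta^{2}$, again of this kind. The difference is then
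\[
\eta^{3}\left[b_{3}(\hat N^{2}-N^{2})|q|^{-3}+\textrm{odd terms}\right]+O(\eta^{4}),
\]
and its even part gives $\hat N=N$.

Thus $\hat N=N$ in all cases, and $\hat\gamma=\gamma$ gives $\hat h=h$. This proves the first part of the theorem.

\subsection{The Shift}

Let $z\geq3$. We now know that
\[
\hat H_{\epsilon}=H_{\epsilon}-\eta J,\qquad J=\gamma^{ij}\partial_{i}f\,q_{j}.
\]
Apply (\ref{Lie}) with the generator $\eta\chi$, where $\chi=\chi_{0}+\epsilon^{2}\chi_{1}+\dots$ is a finite sum of even functions vanishing near the boundary. The difference of the Hamiltonians becomes
\begin{equation}\label{second}
\eta\left[\{\chi,E\}-J\right]
+\eta^{2}\left[\partial_{t}\chi_{0}-\{\chi_{0},B^{i}q_{i}\}\right]+O(\epsilon^{2}\eta^{2}).
\end{equation}
In the second bracket we have combined $-\{\chi_{0},N^{i}q_{i}+J\}$ with the double bracket $\frac12\{\chi_{0},J\}$.

The first bracket in (\ref{second}) is odd in $q$, and is a series in $\epsilon^{2}$ without constant term. Suppose its first nonzero term has order $\epsilon^{2j}$ with $2j<z-1$. Then it is the leading term of (\ref{second}), and by the two rules an even $\chi_{j}$ removes it. After finitely many steps (\ref{second}) is of order $\eta^{2}$.

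The even part at this order is the second bracket, which equals
\[
|q|^{-z}\left[(Df)\,\gamma^{ij}+(z-2)f\,\mathcal{K}^{ij}\right]q_{i}q_{j},\qquad
\mathcal{K}_{ij}=\tfrac12(\partial_{t}-\mathcal{L}_{B})\gamma_{ij}.
\]
The first rule and (X) now give, on each leaf, a one-form $v$ vanishing on $\partial\Sigma$ such that
\begin{equation}\label{tensor}
(Df)\,\gamma+(z-2)f\,\mathcal{K}=d^{s}v.
\end{equation}
For $z=2$ we have already found this equation, with $v=0$.

The trace-free part of (\ref{tensor}) contains no derivative of $f$. By the inequality of appendix~\ref{sec:appendix} it implies $\|v\|_{H^{1}}\leq c\|f\|_{L^{2}}$. The trace of (\ref{tensor}) then gives $\|Df\|_{L^{2}}\leq c\|f\|_{L^{2}}$. Here $c$ denotes constants that are uniform on compact intervals of time. With a fixed volume form on $\Sigma$ we obtain
\[
\left|\frac{d}{dt}\int f^{2}\right|
=\left|2\int f\,Df-\int f^{2}\,\mathrm{div}B\right|\leq c\int f^{2}.
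\]
If the backgrounds coincide during some interval, then $f=0$ there. By Gronwall's inequality $f=0$ at all times, and Theorem~\ref{th:scatt} is proved.

The two theorems can be combined so that neither momenta nor couplings need to be measured. Suppose that Theorem~\ref{th:local} applies in a connected neighborhood of the boundary, and that $P(s)>0$ for $s>0$. The worldlines there fix $P$ and the background near the boundary, up to units. A large velocity then corresponds to a unique momentum. The scattering map is thus obtained by recording which incoming worldline is joined to which outgoing one.

\section{The Minkowski Case}\label{sec:flat}

If $\nabla n=0$, equation (\ref{geo}) shows that the worldlines are geodesics of $g$ for every $P$. This is the situation in the flat solution studied in \cite{CP}. The condition on $\nabla n$ in Theorem~\ref{th:local} is therefore necessary.

The condition on the roots cannot simply be dropped either. Take $P=(s+m)^{2}$ with $m>0$, so that in flat space $H=|p|^{2}+m$. Adding the total derivative of a function $\varphi(t,x)$ to the action gives
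\[
\hat H=|p+d\varphi|^{2}+m+\partial_{t}\varphi,
\]
with the same straight worldlines. This is the Hamiltonian of the same particle on the background
\[
\hat N=1+\frac{\partial_{t}\varphi+|\nabla\varphi|^{2}}{m},\qquad
\hat h_{ij}=\hat N\delta_{ij},\qquad
\hat N^{i}=-2\partial_{i}\varphi.
\]
For small $\varphi$ of compact support we have $\hat N>0$, and the scattering map is that of flat space. However $\hat N$ is in general not constant on the leaves, and the conclusions of both theorems fail. In particular the first line of (\ref{species}) is sharp.

\section{Spherical Symmetric Case}\label{sec:spherical}

In the static solution of Kehagias and Sfetsos \cite{KS}, considered in \cite{CP}, the lapse is a nonconstant analytic function of $r$. So $a\neq0$ on a dense set, and Theorem~\ref{th:local} applies to any small region of the exterior. The worldlines there distinguish this background from every other one, symmetric or not, and fix the couplings of the particle up to units.

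Consider next
\begin{equation}\label{PG}
ds^{2}=-dt^{2}+(dr+\beta(t,r)\,dt)^{2}+r^{2}(d\vartheta^{2}+\sin^{2}\vartheta\,d\phi^{2}).
\end{equation}
Here $\gamma_{t}$ is Euclidean. Every ball is therefore convex, however large $\beta$ is. The marginally bound collapse of dust in General Relativity has this form, with $\beta=\sqrt{2M/r}$ outside the matter. It also solves the theory of \cite{KS} with $\lambda=1$ and zero cosmological constant, since the additional terms of that action are quadratic in the curvature of the leaves.

A cloud with a homogeneous core has $\beta=2r/(3|t|)$ in the core. It develops trapped spheres, $\beta>1$, before the singular leaf $t=0$. Let $I$ end at $t=0$, and let $\Sigma$ be a ball containing the cloud and the horizon. By Theorem~\ref{th:scatt}, any background with the same early history, the same exterior and the same scattering map is this collapse, including the part inside the black hole. For the undeformed relation $P=m^{2}+s$ this is false, because a change of the metric inside the black hole affects no particle that returns.

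Finally, the knowledge of the background at some time cannot be omitted. In (\ref{PG}) let $\beta=\beta(r)$ be supported in a shell inside the ball, and compare $\beta$ with $-\beta$. Take a high energy ray of the first background, which enters with data $(x,p)$ and exits with $(x',p')$. Time reversal gives a ray of the second background from $(x',-p')$ to $(x,-p)$, with the same transit time.

Conservation of energy and angular momentum shows that $p$ and $p'$ have equal tangential and opposite radial components. The reflection in the orbital plane that exchanges $x$ and $x'$ therefore turns the reversed ray into one from $(x,p)$ to $(x',p')$. The two scattering maps are equal. The backgrounds are nevertheless inequivalent, since an isometry of a flat leaf fixing the boundary is the identity. Their shifts differ by a gradient, as the theorem requires.

\section{Conclusions}

The first order deviations from geodesic motion found in \cite{CP} are the beginning of an algebraic function of the velocity. Its branch points single out the preferred frame and the conformal class of the spatial metric, and the remaining terms fix the scale and the couplings. Unless the normal is parallel, one kind of particle with a generic dispersion relation therefore determines the local geometry.

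At high energy the same particles cross a region almost within a single leaf. Successive orders of their scattering give the metric $N^{-2/z}h$, the lapse and the shift. For convex backgrounds known at some time this determines the full evolution, whether or not $g$ has a horizon.

Both results concern uniqueness for test particles with exact data. We have not obtained stability estimates, which an experiment would require. The second result also uses arbitrarily high momenta, and does not cover leaves with trapped geodesics of $\gamma_{t}$. For $z=3$ it leaves open the massless particle with $\lambda_{2}=0$, and for $z\geq4$ the case $\lambda_{z-1}=0$.

\appendix

\section{An Inequality for One-Forms}\label{sec:appendix}

Let $Sv=d^{s}v-\frac13(\mathrm{div}\,v)\gamma$. We recall the proof of the Korn-type inequality
\begin{equation}\label{korn}
\|v\|_{H^{1}}\leq c\,\|Sv\|_{L^{2}}
\end{equation}
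for one-forms vanishing on $\partial\Sigma$. Integration by parts gives
\[
2\int|Sv|^{2}=\int\left[|\nabla v|^{2}+\tfrac13(\mathrm{div}\,v)^{2}-\mathrm{Ric}(v,v)\right].
\]
Hence $\|v\|_{H^{1}}\leq c(\|Sv\|_{L^{2}}+\|v\|_{L^{2}})$. If (\ref{korn}) failed, the compactness of $H^{1}\subset L^{2}$ would produce a nonzero $v$ with $Sv=0$ and zero boundary values. It would be smooth by elliptic regularity. But a conformal Killing field on a connected manifold that vanishes on a hypersurface vanishes identically \cite{DS}. This proves (\ref{korn}). The inequality persists under $C^{1}$-small changes of $\gamma$, so $c$ can be chosen uniformly on compact intervals of time.

\end{document}
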